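\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\St}{\mathrm{St}}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\title{Nonexistence of face rings for the cubical $h$-vector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The $h$-vector of a Cohen--Macaulay simplicial complex is computed by its face ring, and no ring is known to do the same for Adin's $h$-vector of a cubical complex. We show that such a ring does not exist, already for shellable complexes of any dimension $d\geq 4$. More precisely, we determine which entries of the cubical $h$-vector can always be obtained as dimensions of cohomology groups compatible with passing to subcomplexes. These are $h_0$, $h_1$, $h_d$ and $h_{d+1}$, to which shellability adds only the entry $h_2$ in dimension three.
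\end{abstract}

\section{Introduction}

Many inequalities between face numbers are proved by showing that some integer is the dimension of a vector space. The model is R. Stanley's proof that the $h$-vector of a Cohen--Macaulay simplicial complex is nonnegative \cite{Stanley75}, which rests on G. Reisner's theorem about the face ring \cite{Reisner}. Rings, or sheaves of modules, that play the same role were later found for the $h$-vector of a simplicial poset \cite{Stanley91}, for the toric $h$-vector of a polytope \cite{Karu04} and for the $cd$-index \cite{Karu06}.

The $h$-vector of a cubical complex, introduced by R. Adin \cite{Adin}, has had no such interpretation. Adin proved that it is nonnegative for shellable complexes and asked whether this remains true for Cohen--Macaulay ones; see also \cite[Problem 8(a)]{Stanley00}. In dimension $d$ this is easy for $h_0$, $h_1$ and $h_{d+1}$, and C. Athanasiadis proved it for $h_d$ \cite{Ath12}. We refer to \cite[Section 2.2]{Ath21} for an overview. There is a ring attached to a cubical complex, studied by G. Hetyei \cite{Hetyei}, but its $h$-vector is that of a triangulation and differs from Adin's. The bipartite rigidity of G. Kalai, E. Nevo and I. Novik \cite{KNN} gives a linear-algebraic handle on vertices and edges, and C. Folkerts has recently used it to prove the lower bound theorem for cubical polytopes \cite{Folkerts}.

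Here we settle the question of whether the cubical $h$-vector has a face ring, and the answer is negative. Such a statement needs a definition, and we ask only for the formal properties on which the simplicial theory relies: there should be a quotient for each subcomplex, the quotients should respect unions and intersections, and those of shellable subcomplexes should be Cohen--Macaulay with the right Hilbert series. In fact we treat one entry $h_k$ at a time and allow any cochain complex filtered by the faces, which also covers modules and complexes of sheaves. We prove that an object of this kind exists on all $d$-dimensional cubical complexes precisely for the four values of $k$ listed above. For $d\geq 4$ all the other entries fail simultaneously on a shellable complex.

Nothing goes wrong on a single cube, and the obstruction appears when cubes are glued together. We show that the cohomology of the empty face has to be a vector space of dimension $2^d$ that carries a configuration of subspaces for every cube. We then find a complex for which these configurations cannot be made to agree. In the last section a second obstruction shows that for $d\geq 13$ it does not help to replace the $h$-vector by a multiple, even one that depends on the complex.

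Our examples are shellable, so their $h$-vectors are nonnegative, and we do not decide Adin's numerical question. What the results show is that a positive answer cannot come from a cubical version of Stanley's argument.

\subsection{Preliminaries and notation}

A cubical complex is a finite regular cell complex whose cells are combinatorial cubes, such that any two cells intersect in a common face. The empty face $\varnothing$ belongs to every complex and subcomplex. Vector spaces are taken over a field $\kk$. If $X$ has dimension $d$, $f_i$ faces of dimension $i$ and reduced Euler characteristic $\tilde\chi$, then the polynomial $h(X,t)=\sum_{k=0}^{d+1}h_k(X)t^k$ is defined by
\begin{equation}\label{eq_h}
(1+t)\,h(X,t)=2^d+t\sum_{i=0}^d f_i\,(2t)^i(1-t)^{d-i}+(-2)^d\tilde\chi\, t^{d+2}.
\end{equation}
A single $d$-cube has $h=2^d$.

We identify nonempty faces of $[0,1]^n$ with their relative interiors. A product of $n$ intervals, each equal to $[0,1]$, $[0,1)$, $(0,1]$ or $(0,1)$, is then a set of nonempty faces, and we call it an $n$-dimensional \emph{box}. The box has \emph{type} $(i,j)$ if $i$ of the intervals are half-open and $j$ are open. It is \emph{admissible} if $i\geq 1$ or $j=n$. A pure $d$-dimensional complex is shellable if its $d$-faces can be ordered so that, for each of them except the first, the faces not contained in the earlier ones form an admissible box. This is the usual notion of shellability, spelled out for cubes \cite{Adin,EH}, and it implies the Cohen--Macaulay property.

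The sum in \eqref{eq_h} is multiplicative on products, and it equals $2$, $1+t$ and $2t$ for a closed, a half-open and an open interval. So we get Adin's formula: adding a $d$-dimensional admissible box of type $(i,j)$ increases $h$ by
\begin{equation}\label{eq_box}
2^{d-i}\,t^{j+1}(1+t)^{i-1}\quad\text{if } i\geq 1,\qquad 2^d\,t^{d+1}\quad\text{if } j=d.
\end{equation}

A set of faces $L$ is \emph{locally closed} if it contains every face lying between two of its elements. A subset $L'\subset L$ is \emph{closed} in $L$ if every element of $L$ contained in an element of $L'$ belongs to $L'$. The set of all nonempty faces of a cube $\sigma$ is denoted by $\bar\sigma$.

\section{Realizations of the cubical $h$-vector}

Let us first recall what happens for a simplicial complex $\Delta$. The face ring of a subcomplex $\Gamma$ is a quotient $\kk[\Delta]/I_\Gamma$, and $\Gamma\mapsto I_\Gamma$ takes unions to intersections and intersections to sums. Suppose that $\kk$ is infinite and choose generic linear forms $\theta_1,\ldots,\theta_r$, where $r=\dim\Delta+1$. If $\Gamma$ is Cohen--Macaulay and has full dimension, then $\kk[\Delta]/I_\Gamma$ is a free module over $\kk[\theta_1,\ldots,\theta_r]$ with $h_k(\Gamma)$ generators in degree $k$. We keep just this much of the structure. Since the cubical $h$-vector appears in the literature with different normalizations, we also allow a positive integer factor $c$.

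\begin{Definition}
Let $X$ be a $d$-dimensional cubical complex. A face module of multiplicity $c$ on $X$ is a graded module $M$ over a standard graded polynomial ring $\kk[\theta_1,\ldots,\theta_r]$, together with a graded submodule $I_Y$ for each subcomplex $Y$, such that
\begin{enumerate}
\item $I_X=0$, $I_{Y\cup Y'}=I_Y\cap I_{Y'}$ and $I_{Y\cap Y'}=I_Y+I_{Y'}$,
\item if $Y$ is shellable of dimension $d$, then $M/I_Y$ is free with $c\,h_k(Y)$ generators in degree $k$, for all $k$.
\end{enumerate}
\end{Definition}

It is more convenient to work with a weaker structure that sees only one entry of the $h$-vector. By a \emph{cellular complex} on $X$ we mean a cochain complex of vector spaces $C$ with a decomposition into graded subspaces $C=\bigoplus_{\sigma\in X}C_\sigma$, such that the differential maps $C_\sigma$ to $\bigoplus_{\tau\supset\sigma}C_\tau$. The cellular cochains with coefficients in any complex of sheaves on the face poset are an example. For a locally closed set $L$ the space $\bigoplus_{\sigma\in L}C_\sigma$ is a subquotient complex of $C$, and we denote its cohomology by $H^*(L)$. If $L'$ is closed in $L$, there is a natural long exact sequence
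\begin{equation}\label{eq_les}
\cdots\to H^p(L\setminus L')\to H^p(L)\to H^p(L')\to H^{p+1}(L\setminus L')\to\cdots.
\end{equation}
We call $H^p(L)\to H^p(L')$ the restriction, and we say that $L$ is acyclic if $H^*(L)=0$.

\begin{Definition}
A realization of $h_k$ of multiplicity $c$ on a $d$-dimensional cubical complex $X$ is a cellular complex on $X$ such that for every shellable $d$-dimensional subcomplex $Y$ we have $H^p(Y)=0$ for $p\neq 0$ and $\dim H^0(Y)=c\,h_k(Y)$.
\end{Definition}

\begin{Proposition}\label{Prop_module}
A face module of multiplicity $c$ gives a realization of multiplicity $c$ of every $h_k$.
\end{Proposition}

\begin{proof}
For a nonempty face $\sigma$ let $Y_\sigma$ be the subcomplex of faces not containing $\sigma$, and choose a graded subspace $M_\sigma$ with $I_{Y_\sigma}=M_\sigma\oplus I_{Y_\sigma\cup\{\sigma\}}$. Let $M_\varnothing$ be a graded complement to $I_{\{\varnothing\}}$ in $M$. If $\sigma$ is a minimal face outside a subcomplex $Y$, then the subcomplexes $Y\cup\{\sigma\}$ and $Y_\sigma$ have intersection $Y$ and union $Y_\sigma\cup\{\sigma\}$. Hence $I_Y=M_\sigma\oplus I_{Y\cup\{\sigma\}}$, and descending induction gives $I_Y=\bigoplus_{\sigma\notin Y}M_\sigma$. In particular, $M=\bigoplus_\sigma M_\sigma$ and $\theta_iM_\sigma\subset\bigoplus_{\tau\supset\sigma}M_\tau$.

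Now let $C$ be the degree $k$ part of the Koszul complex of $M$, so that $C^{-p}=\Lambda^p\kk^r\otimes M_{k-p}$. The decomposition of $M$ makes it a cellular complex, and $H^{-p}(Y)=\mathrm{Tor}_p(M/I_Y,\kk)_k$.
\end{proof}

Some entries do have realizations. In the next three examples $\kk$ is infinite and $c=1$; direct sums give the other multiplicities.

\begin{Example}\label{Example_easy}
Let $W=\kk^{2^d}$ and choose vectors $p_v\in W$, one for each vertex of $X$, so that the vertices of every $d$-face give a basis. The entry $h_0=2^d$ is realized by $C=C_\varnothing=W$ in degree $0$. For $h_1=f_0-2^d$ take $C_\varnothing=W^*$ in degree $-1$ and $C_v=\kk$ in degree $0$, with the differential given by evaluation at the vectors $p_v$. It is injective on every subcomplex that contains a $d$-face. Finally, let $\tilde C(X)$ be the augmented cellular cochain complex. Then $h_{d+1}=(-2)^d\tilde\chi$ is realized by $W\otimes\tilde C(X)$, shifted by $d$.
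\end{Example}

\begin{Example}\label{Example_hd}
Let $\St_v(X)\subset\tilde C(X)$ be the subcomplex of cochains supported on the faces that contain $v$. Consider the chain map
\[
\bigoplus_v\St_v(X)\to W\otimes\tilde C(X),\qquad (x_v)\mapsto\sum_v p_v\otimes x_v.
\]
Its cone is a cellular complex, and the quotient corresponding to a subcomplex $Y$ is the cone of the same map for $Y$. If $Y$ is Cohen--Macaulay of dimension $d$, both sides have cohomology only in degree $d$. The map is bijective on $d$-cochains, so it is surjective on $H^d$. The cone therefore has a single cohomology group, of dimension
\[
\sum_i(-1)^{d-i}2^if_i(Y)-h_{d+1}(Y).
\]
Comparing the coefficients of $t^{d+1}$ in \eqref{eq_h}, we see that this is $h_d(Y)$. So a shift of the cone realizes $h_d$. This also recovers, for cubical complexes, the inequality $h_d\geq 0$ of \cite{Ath12}.
\end{Example}

\begin{Example}\label{Example_three}
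Let $X$ be shellable of dimension $3$, so that $h_2=2(f_1-2f_0+4)$. Every cycle in the graph of $X$ is a sum of boundaries of squares modulo $2$, so the graph is bipartite. Colour it black and white, and choose generic vectors $p_v\in V=\kk^2$. We use the $(2,2)$-rigidity matrix of \cite{KNN} together with its trivial motions. That is, $C_\varnothing$ is the space of bilinear forms on $V$ in degree $-2$, $C_v=V^*$ in degree $-1$, and $C_e=\kk$ in degree $0$ for an edge $e$. A form $\beta$ goes to $\beta(p_b,-)$ at a black vertex $b$ and to $\beta(-,p_w)$ at a white vertex $w$. A collection $(\ell_v)$ goes to $\ell_b(p_w)-\ell_w(p_b)$ on the edge $bw$.

Let us check that a $3$-dimensional admissible box has no cocycles of degree $-1$. If it has vertices at all, they are those of a vertex, an edge or a square, and the box contains all edges of the cube at these vertices. A cocycle satisfies $\ell_v(p_u)=0$ whenever $u$ is a neighbour of $v$ in the cube and is outside the box. In the first two cases there are at least two such neighbours, so $\ell_v=0$. For a square $v_1v_2v_3v_4$ with outside neighbours $u_i$ we get $\ell_{v_i}=a_i\det(p_{u_i},-)$. The equations on the four sides then have a nonzero solution only if
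\[
\prod_{i\in\mathbb{Z}/4}\det(p_{u_i},p_{v_{i+1}})=\prod_{i\in\mathbb{Z}/4}\det(p_{u_i},p_{v_{i-1}}),
\]
which fails for generic vectors.

For the complex of all faces of a square we get $\kk^4\to\kk^8\to\kk^4$, with the first map injective and the second surjective, so it is acyclic. Any shellable $3$-dimensional subcomplex is obtained from a square by adding admissible boxes. By \eqref{eq_les} its cohomology lies in degree $0$, and so has dimension $f_1-2f_0+4$. Thus $C\oplus C$ realizes $h_2$.
\end{Example}

It turns out that these examples exhaust the cases in which a realization always exists.

\begin{Theorem}\label{Theorem_main}
Let $\kk$ be infinite, $c\geq 1$ and $0\leq k\leq d+1$.
\begin{enumerate}
\item The entry $h_k$ has a realization of multiplicity $c$ on every $d$-dimensional cubical complex if and only if $k\in\{0,1,d,d+1\}$.
\item It has one on every shellable $d$-dimensional cubical complex if and only if $k\in\{0,1,d,d+1\}$ or $d\leq 3$.
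\end{enumerate}
Moreover, for $d\geq 4$ there is a shellable $d$-dimensional complex, depending only on $d$ and $c$, on which none of $h_2,\ldots,h_{d-1}$ has a realization of multiplicity $c$ over any field.
\end{Theorem}

The proof has three parts. We first extract a configuration of subspaces from a realization, then find a complex that has no such configuration, and finally complete it to a shellable complex.

\subsection{Configurations of subspaces}

We begin by computing the cohomology of boxes.

\begin{Proposition}\label{Prop_boxes}
Consider a realization of $h_k$ of multiplicity $c$ on $X$, where $2\leq k\leq d$. Let $Q=Q\times\{0\}$ be a $d$-face such that $X$ contains the boundary of the $(d+1)$-cube $Q\times[0,1]$. If $B$ is a box in $Q$ of type $(i,j)$ with $i\geq 1$, then $H^p(B)=0$ for $p\neq 0$ and
\[
\dim H^0(B)=c\,2^{d-i}\binom{i-1}{k-1-j}.
\]
The box of type $(0,d)$ in $Q$ is acyclic.
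\end{Proposition}

\begin{proof}
In both cases the faces of $Q$ outside $B$ form a union $U$ of facets of $Q$. The complex $Y=(Q\times\{1\})\cup(U\times[0,1])$ is shellable: start with $Q\times\{1\}$ and add the other cubes in any order, each of them contributing a box whose last factor is $[0,1)$. Since $Y\cap Q=U$, the complex $Y\cup Q$ is also shellable, and it differs from $Y$ by $B$. The sequence \eqref{eq_les} becomes
\[
0\to H^0(B)\to H^0(Y\cup Q)\to H^0(Y)\to H^1(B)\to 0,
\]
and $H^p(B)=0$ for $p\neq 0,1$. By \eqref{eq_box}, the difference $\dim H^0(B)-\dim H^1(B)$ has the value stated for $\dim H^0(B)$. The requirement \eqref{eq_connective} below gives $H^1(B)=0$, which finishes the proof.
\end{proof}

The last step uses one more property of the simplicial situation, namely that the vector space attached to a subcomplex is a quotient of the one attached to a larger complex. \emph{We include it in the definition of a realization, in Theorem \ref{Theorem_main} and everywhere else:}
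\begin{equation}\label{eq_connective}
H^0(Y')\to H^0(Y)\ \text{ is surjective for all shellable $d$-dimensional } Y\subset Y'.
\end{equation}
It holds automatically if $C$ has no terms of positive degree. This is the case for the Koszul complex of Proposition \ref{Prop_module} and for Examples \ref{Example_easy} and \ref{Example_three}. In Example \ref{Example_hd} the only term of positive degree consists of the $d$-cochains with values in $W$, and the differential maps onto it face by face. So $H^1(L)=0$ for every locally closed $L$, and \eqref{eq_connective} holds there as well.

Let us call a connected pure $m$-dimensional cubical complex an \emph{$m$-cluster} if any two of its $m$-faces have at most one vertex in common. We always assume $m\geq 3$.

\begin{Definition}\label{Def_conf}
A configuration of weight $\mu$ on an $m$-cluster is a vector space $T$ of dimension $2^m\mu$ with subspaces $T_v$ and $T_e$, indexed by the vertices and edges, such that
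\begin{enumerate}
\item $\dim T_v\leq(m+1)\mu$, $\dim T_e=2\mu$, and $T_e\subset T_v$ for $v\in e$,
\item for each vertex $v$ of an $m$-face $R$, the space $T_v$ is the sum of the $T_e$ over the $m$ edges of $R$ at $v$,
\item for each class of $2^{m-1}$ parallel edges of an $m$-face, $T$ is the direct sum of the corresponding $T_e$.
\end{enumerate}
\end{Definition}

The graph of a cluster may contain odd cycles, which a shellable complex of dimension at least two cannot. We remove them by thickening the cluster with a twist. Let $K$ be an $m$-cluster and $d>m$. For each $m$-face $R$ choose a proper colouring $\chi_R$ of its vertices by $\mathbb{Z}/2$, and give the vertex $(v,s)$ of $R\times[0,1]$ the label $(v,s+\chi_R(v))$. Glue the cubes $R\times[0,1]$ along the edges $\{v\}\times[0,1]$ so that the labels match. The result $\hat K$ is a cubical complex, and the second entry of the label is a proper colouring of its graph. (It is the interval bundle associated with the bipartite double cover, which is also used in \cite[Theorem 5.2]{Folkerts}.) Put
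\[
K_d=\hat K\times[0,1]^{d-m-1},\qquad K_m=K.
\]
The part of $K_d$ over an $m$-face $R$ is $R\times[0,1]^{d-m}$. Over a common vertex of two $m$-faces, these product structures differ at most by the reflection of the first coordinate of $[0,1]^{d-m}$.

\begin{Proposition}\label{Prop_reduction}
Let $K$ be an $m$-cluster, $d\geq m$ and $2\leq k\leq d-m+2$. Let $X$ be a $d$-dimensional cubical complex containing the $d$-skeleton of $K_d\times[0,1]$. If $h_k$ has a realization of multiplicity $c$ on $X$, then $K$ has a configuration of weight $\mu=c\,2^{d-m}$.
\end{Proposition}

\begin{proof}
We identify $K_d$ with $K_d\times\{0\}$. Proposition \ref{Prop_boxes} applies to all of its $d$-faces.

\emph{Step 1. Opening an interval.}

For a locally closed set of the form $L\times[0,1]$ inside a cube, consider the composite
\[
\omega:H^p(L\times[0,1])\to H^p(L\times\{0\})\to H^{p+1}(L\times(0,1))
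\]
of the restriction and the connecting map for $L\times[0,1)$. It commutes with restriction to closed subsets of $L$. If we use the endpoint $1$ instead of $0$, then $\omega$ changes sign. Indeed, the sum of the two versions is the composite of two consecutive maps in the sequence \eqref{eq_les} for $L\times\{0,1\}\subset L\times[0,1]$.

The map $\omega$ is an isomorphism if $L\times(0,1]$ and $L\times[0,1)$ are acyclic. By Proposition \ref{Prop_boxes}, this is the case when $L\times[0,1]$ is a box of type $(0,j)$ in a $d$-face of $K_d$ and $j\neq k-1$. In particular, a box of type $(0,j)$ with $j\geq k$ is acyclic, since opening its closed factors one by one leads to the box of type $(0,d)$.

\emph{Step 2. The cohomology over single faces of $K$.}

Let $F=(0,1)^{k-2}\times[0,1]^{d-m-k+2}$. This box is preserved by the reflection of the first coordinate, so for a locally closed set $L$ of nonempty faces of an $m$-face $R$ the groups
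\[
H^p_F(L)=H^p(L\times F)
\]
do not depend on the choice of $R$. If $B$ is a box in $R$ of type $(i,j)$ with $i\geq 1$, then $B\times F$ has type $(i,j+k-2)$. So $H_F^*(B)$ lies in degree $0$, and
\begin{equation}\label{eq_HF}
\dim H^0_F(B)=\mu\,2^{m-i}\binom{i-1}{1-j}.
\end{equation}
For the box of type $(0,m)$ we have $H^*_F=0$ by Step 1.

The faces of $R$ that contain a given nonempty face $\sigma$ form a box $B_\sigma$ of type $(m-\dim\sigma,\dim\sigma)$. If $\dim\sigma\geq 2$, then $H_F^*(B_\sigma)=0$, and descending induction on the dimension shows that $H^*_F(\{\sigma\})=0$. Thus $H^*_F(L)$ does not change when we restrict to the vertices and edges of $L$. For an edge $e$ it follows that $H_F^*(\{e\})=H^*_F(B_e)$ lies in degree $0$ and has dimension $2\mu$. For a vertex $v$ it follows that $H^*_F(\{v\})$ lies in degrees $-1$ and $0$, and that there is an exact sequence
\begin{equation}\label{eq_vertex}
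0\to H_F^{-1}(\{v\})\to\bigoplus_{v\in e\subset R}H^0_F(\{e\})\to H^0_F(B_v)\to H^0_F(\{v\})\to 0.
\end{equation}
No single face has $H_F^p\neq 0$ with $p>0$, so neither does any $L$. Now $v$ is a closed point of some box $B$ of type $(1,0)$, and $H^*_F(B)=0$ by \eqref{eq_HF}. Hence $H^0_F(\{v\})\cong H^1_F(B\setminus\{v\})=0$, and \eqref{eq_vertex} gives
\[
\dim H^{-1}_F(\{v\})=2m\mu-(m-1)\mu=(m+1)\mu.
\]

\emph{Step 3. Comparison with the empty face.}

Put $W=H^{-k}(\{\varnothing\})$. For a nonempty face $\sigma$ of $K$ there is a connecting map
\begin{equation}\label{eq_W}
W\to H^{1-k}(\bar\sigma\times[0,1]^{d-m}).
\end{equation}
These maps commute with restrictions. If $\sigma$ is an $m$-face, then \eqref{eq_W} is an isomorphism, because a single $d$-cube is a shellable complex with $h_k=0$. Opening the first $k-2$ intervals in order, we obtain maps
\[
r_\sigma:W\to H_F^{-1}(\bar\sigma).
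\]
By Step 1, they are well defined up to sign, they commute with restrictions up to sign, and $r_R$ is an isomorphism for every $m$-face $R$.

For an edge $e$ let $\phi_e:W\to H^0_F(\{e\})$ be $r_e$ followed by opening $e$ itself. If $v$ is either endpoint of $e$, then $\phi_e$ is, up to sign, $r_v$ followed by the $e$-component of the first map in \eqref{eq_vertex}. Let $T=W^*$, and let $T_v$ and $T_e$ be the images of the transposes of $r_v$ and $\phi_e$. The signs do not affect these subspaces. We have $T_e\subset T_v$ and $\dim T_v\leq(m+1)\mu$, and the injectivity of the first map in \eqref{eq_vertex} gives property 2 of a configuration.

Finally, write an $m$-face as $R=R'\times[0,1]$. The box $\bar R\times F$ has type $(0,k-2)$, so Steps 1 and 2 give isomorphisms
\[
W\xrightarrow{\ r_R\ }H^{-1}_F(\bar R)\xrightarrow{\ \omega\ }H^0_F(\bar R'\times(0,1))\longrightarrow\bigoplus_eH^0_F(\{e\}),
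\]
where $e$ runs over the edges parallel to the last factor. The components of the composite are the maps $\pm\phi_e$. This proves property 3, and shows that $\dim T_e=2\mu$ and $\dim T=2^m\mu$.
\end{proof}

\subsection{A cluster without configurations}

Now let $m=3$. If $u$ and $v$ are joined by an edge, then $T_u$ and $T_v$ have a common subspace of dimension $2\mu$, so $\dim(T_u+T_v)\leq 6\mu$. The key fact is that this cannot hold for all pairs of vertices of a cube.

\begin{Proposition}\label{Prop_cube}
In a configuration of weight $\mu$ on a $3$-cluster, every $3$-face has two vertices $u,v$ with $\dim(T_u+T_v)>6\mu$.
\end{Proposition}

\begin{proof}
Assume that some $3$-face has no such pair. We only consider faces of this cube. For a vertex $v$ of a square $\sigma$, let $S_{v,\sigma}$ be the sum of the $T_e$ over the two edges of $\sigma$ at $v$, and let $\delta(v,\sigma)$ be its codimension in $T_v$.

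If $\sigma\neq\sigma'$ are two squares at $v$, then $S_{v,\sigma}$ and $S_{v,\sigma'}$ span $T_v$, and both contain the subspace of the common edge. Hence
\begin{equation}\label{eq_upper}
\delta(v,\sigma)+\delta(v,\sigma')\leq\dim T_v-2\mu\leq 2\mu.
\end{equation}
Adding these inequalities, we find that the sum of all $24$ numbers $\delta(v,\sigma)$ is at most $24\mu$.

On the other hand, let $v,a,w,b$ be the vertices of a square $\sigma$ in cyclic order. The four edges transversal to $\sigma$ show that $T=T_v+T_a+T_w+T_b$. Both $S_{v,\sigma}$ and $S_{w,\sigma}$ lie in $T_a+T_b$, which has dimension at most $6\mu$. Therefore
\[
\delta(v,\sigma)+\delta(w,\sigma)\geq 8\mu-6\mu=2\mu.
\]
Adding over the $12$ diagonals of squares, we find that the same sum is at least $24\mu$. So \eqref{eq_upper} consists of equalities, which means that $\dim T_v=4\mu$ and $\delta(v,\sigma)=\mu$ for all $v$ and $\sigma$.

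Let $T_1,T_2,T_3$ be the subspaces of the three edges at $v$. We now know that any two of them meet in dimension $\mu$. The space $(T_1+T_2)\cap T_3$ also has dimension $3\mu+2\mu-4\mu=\mu$, so it equals both $T_1\cap T_3$ and $T_2\cap T_3$. Thus $L_v=T_1\cap T_2\cap T_3$ has dimension $\mu$. For an edge $e=vw$ the spaces $L_v$ and $L_w$ lie in the subspaces of two distinct parallel edges, so they are independent and $T_e=L_v\oplus L_w$. It follows that $T=\bigoplus_vL_v$, and that $T_v$ is the sum of $L_v$ and the $L_w$ over the three neighbours $w$ of $v$. But then $T_u+T_v=T$ for antipodal vertices $u$ and $v$, a contradiction.
\end{proof}

We would be done if we could join all pairs of vertices of one cube by edges, but the result would not be a cubical complex. Instead we take many cubes and join the vertices of different ones. The argument that makes this work is the linear independence argument familiar from the Bollob\'as-type theorems for subspaces \cite{Lovasz,Furedi}.

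\begin{Proposition}\label{Prop_cluster}
For every $\mu\geq 1$ there is a $3$-cluster that has no configuration of weight $\mu$ over any field.
\end{Proposition}

\begin{proof}
Take $N>\binom{12\mu}{4\mu}$ disjoint $3$-cubes $R_1,\ldots,R_N$. For every pair of vertices lying in two different cubes $R_s$, $R_t$, attach a new $3$-cube in which this pair is an edge and the other six vertices are new. The result is a $3$-cluster.

Suppose that it has a configuration of weight $\mu$. By Proposition \ref{Prop_cube} there are vertices $u_s,v_s$ of $R_s$ with $\dim(T_{u_s}+T_{v_s})>6\mu$. Choose a basis of $T$ and matrices $A_s$, $B_s$ of size $8\mu\times 4\mu$ whose columns span $T_{u_s}$ and $T_{v_s}$. The matrix $(A_s\,|\,B_t)$ has rank greater than $6\mu$ for $s=t$. For $s\neq t$ it has rank at most $6\mu$, since $u_sv_t$ is an edge.

Let $A$ be a matrix of indeterminates of the same size, and let $P_t(A)$ be a minor of order $6\mu+1$ of $(A\,|\,B_t)$ such that $P_t(A_t)\neq 0$. Then $P_t(A_s)=0$ for $s\neq t$, so $P_1,\ldots,P_N$ are linearly independent. By the Laplace expansion they lie in the span of the minors of $A$ of all orders, including the empty minor. There are only $\sum_i\binom{8\mu}{i}\binom{4\mu}{i}=\binom{12\mu}{4\mu}$ of those, which contradicts the choice of $N$.
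\end{proof}

\subsection{Passing to a shellable complex}

It remains to enlarge $K_d$. We fill its cycles to make it collapsible, and then take a skeleton of the product with a cube.

\begin{Proposition}\label{Prop_shellable}
If $K$ is an $m$-cluster and $d>m$, then the $d$-skeleton of $K_d\times[0,1]$ is contained in a shellable $d$-dimensional cubical complex.
\end{Proposition}

\begin{proof}
For a cube $R$, the product $R\times[0,1]$ collapses onto the union of $R\times\{0\}$ and the edges $\{v\}\times[0,1]$. By induction, every cube collapses onto a spanning tree of its graph, and $R\times[0,1]$ collapses onto a spanning tree that contains all the edges $\{v\}\times[0,1]$. The maximal cubes of $\hat K$ meet only along such edges. So $\hat K$, and hence $K_d$, collapses onto a connected graph $G$. This graph is bipartite.

Choose a spanning tree of $G$. Each edge outside the tree closes a cycle of some length $2l\geq 4$, and we attach a disc along this cycle. The disc consists of a collar of $2l$ squares around an inner $2l$-gon. The inner polygon is a single square if $l=2$, and otherwise it is cut into $l$ squares by joining a central vertex to every second vertex. This disc is a cubical complex, and each of its faces meets the boundary in an edge, a vertex or not at all. So after attaching all the discs we still have a cubical complex $Z$, of dimension $d$. It collapses onto the union of $G$ and the discs. Each disc then collapses, starting from its boundary edge outside the tree, onto the rest of its boundary. Hence $Z$ collapses onto the tree, and so to a vertex.

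Reading the collapses backwards, we build $Z$ from a vertex by adding pairs of faces $\{\sigma,\tau\}$, where $\sigma$ is a facet of $\tau$. Such a pair is a box in $\tau$ with one half-open factor. We also note that for $0\leq r\leq n$ the $r$-skeleton of $[0,1]^n$ can be built from $\{\varnothing\}$ by adding $r$-dimensional boxes, with a subcomplex at each stage. This is clear for $r=0$ and $r=n$. Otherwise, by induction on $n$, we build the $r$-skeleta of two opposite facets, and then the product of the $(r-1)$-skeleton of $[0,1]^{n-1}$ with $(0,1)$.

Let $X$ be the $d$-skeleton of $Z\times[0,1]^d$. It contains the $d$-skeleton of $K_d\times[0,1]$. The part of $X$ over the initial vertex of $Z$ is a $d$-cube. The part over a pair $B=\{\sigma,\tau\}$ is the product of $B$ with the $(d-\dim\tau)$-skeleton of $[0,1]^d$. We add it as a sequence of products $B\times B'$, where $B'$ runs over the boxes described above. Each product is a $d$-dimensional box with at least one half-open factor, and we have a subcomplex at each stage. This is a shelling of $X$.
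\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem_main}]
The existence statements are Examples \ref{Example_easy}, \ref{Example_hd} and \ref{Example_three}. Note that the only pair with $d\leq 3$ and $k\notin\{0,1,d,d+1\}$ is $(d,k)=(3,2)$.

Let $d\geq 3$, and let $K$ be the cluster of Proposition \ref{Prop_cluster} for $\mu=c\,2^{d-3}$. For $d=3$ let $X$ be the $3$-skeleton of $K\times[0,1]$, and for $d\geq 4$ let $X$ be the shellable complex of Proposition \ref{Prop_shellable}. If $2\leq k\leq d-1$, then by Proposition \ref{Prop_reduction} a realization of $h_k$ of multiplicity $c$ on $X$ would give a configuration of weight $\mu$ on $K$, and there is none.
\end{proof}

Together with Proposition \ref{Prop_module}, this gives the statement about face rings.

\begin{Corollary}
For all $d\geq 4$ and $c\geq 1$ there is a shellable $d$-dimensional cubical complex that has no face module of multiplicity $c$ over any field. This remains true if the number of generators of the free modules $M/I_Y$ is prescribed in only one degree $k$ with $2\leq k\leq d-1$.
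\end{Corollary}

\begin{Remark}
One may suspect that the obstruction comes from the constant term $\pm 2^d$ of $h_k$, which is carried by the empty face. For $k\geq 3$ it does not. Suppose that a cellular complex on the shellable $X$ above is only known to satisfy the conclusion of Proposition \ref{Prop_boxes} for all $d$-faces, and put $W=H^{1-k}(X\setminus\{\varnothing\})$. Since $1-k\leq -2$ and admissible boxes have cohomology only in degree $0$, the restriction $W\to H^{1-k}(\bar Q)$ is an isomorphism for the first cube $Q$ of the shelling. Boxes of type $(1,0)$ are acyclic, so two $d$-faces with a common facet both restrict isomorphically to it. Hence $W\to H^{1-k}(\bar Q)$ is an isomorphism for every $d$-face $Q$. These restrictions can replace the maps \eqref{eq_W}, and we reach the same contradiction.
\end{Remark}

\section{Realizations of arbitrary multiplicity}

The cluster of Proposition \ref{Prop_cluster} grows with the multiplicity. This leaves room for a construction in which $c$ depends on the complex, and such a construction would be just as good for proving nonnegativity. We now rule it out in large dimensions.

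The idea is that by properties 1 and 2 of a configuration, $T_v$ lies in the sum of the subspaces of the neighbours of $v$ in any one $m$-face. If all vertices of a facet can be reached from a small set by repeating this rule, then $T$ is spanned by few of the $T_v$. This is the linear-algebraic bound on percolating sets \cite{BBMR}, and it scales linearly with $\mu$.

\begin{Theorem}\label{Theorem_all}
For every $d\geq 13$ there is a shellable $d$-dimensional cubical complex on which none of $h_2,\ldots,h_{d-10}$ has a realization, of any multiplicity and over any field.
\end{Theorem}

\begin{proof}
By Propositions \ref{Prop_reduction} and \ref{Prop_shellable}, it is enough to find a $12$-cluster that has no configuration of any positive weight.

Let $q\geq 12$ be a prime power and $J\subset\mathbb{F}_q$ a subset with $12$ elements. The set $J\times\mathbb{F}_q$ has $12q$ points, and the graphs of affine functions $J\to\mathbb{F}_q$ give $q^2$ subsets of size $12$, which we call lines. Two lines have at most one common point. Let $S'$ and $S$ be disjoint sets of this kind for $q=47$ and $q=25$. Then $S'$ has $564$ points and $2209$ lines, while $S$ has $300$ points and $625$ lines.

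Take a $12$-cube $R$ on new vertices and fix a facet of it. To the $2048$ vertices $v$ of this facet assign distinct lines of $S'$. For each $v$ attach a $12$-cube containing $v$, in which the neighbours of $v$ are the points of its line and all the other vertices are new. Next, to the points $w\in S'$ that have been used assign distinct lines of $S$, and attach a $12$-cube at each $w$ in the same way. Any two of the cubes have at most one common vertex, so we obtain a $12$-cluster.

Suppose that it has a configuration of weight $\mu$. By properties 1 and 3, the space $T$ is spanned by the $T_v$ over the vertices of the chosen facet. Each $T_v$ lies in the sum of the $T_w$ with $w\in S'$, and each $T_w$ lies in the sum of the $T_u$ with $u\in S$. Therefore
\[
4096\mu=\dim T\leq 300\cdot 13\mu=3900\mu,
\]
which is impossible.
\end{proof}

\begin{Corollary}
For every $d\geq 13$ there is a shellable $d$-dimensional cubical complex that has no face module of any multiplicity over any field.
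\end{Corollary}

\begin{Remark}
The complexes constructed in this paper are not manifolds. Our results do not exclude a theory defined only for cubical spheres or for boundaries of cubical polytopes.
\end{Remark}

\end{document}
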